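\documentclass[12pt]{amsart}
\usepackage[margin=2.95cm]{geometry}
\usepackage{amssymb}
\usepackage{eucal}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\HS}{\mathcal{HS}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Ev}{Ev}
\DeclareMathOperator{\Cv}{Cv}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pr}{pr}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}

\begin{document}
\title{The preinverse of a stacky Lie monoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Blohmann's theorem that a stacky Lie monoid is a stacky Lie group exactly when its preinverse is a Morita equivalence. The preinverse is treated as the fiber of the multiplication bibundle over the unit. It is shown by the chain rule that this fiber is always a manifold whose left moment map is a submersion, so that its principality can be tested one point at a time. The same argument yields a third equivalent condition, namely that the coarse moduli space is a group in the set-theoretic sense. As an example, the inverse of the stacky Lie group of the Kronecker foliation is recovered from its multiplication.
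\end{abstract}

\maketitle

\section{Introduction}

Group objects in differentiable stacks occur in several places where Lie groups do not suffice. They are the isotropy groups of the stacky groupoids that integrate Lie algebroids \cite{TsengZhu} \cite{TrentinagliaZhu}, they provide a finite-dimensional model of the string group \cite{SchommerPries}, and they act as symmetries of singular quotients \cite{Blohmann} \cite{BursztynNosedaZhu}. In a presentation, such an object is a Lie groupoid whose multiplication, unit, and inverse are principal bibundles. It is then called a stacky Lie group.

The inverse need not be supplied separately. Blohmann builds from the multiplication and the unit a bibundle, the preinverse, and proves that an inverse exists if and only if the preinverse is a Morita equivalence, in which case the two agree \cite[Theorem~4.10]{Blohmann}. His proof is a diagrammatic calculation in a rigid monoidal category of bibundles that need not be principal. It rests on a categorical characterization of principality, and on inverting the shear map $(a,x) \mapsto (ax,x)$ and identifying its inverse with the opposite bibundle. Zhu obtains the corresponding criterion for stacky Lie groupoids, also through the shear map and with a specially chosen presentation \cite[Section~8]{Zhu:Lie} \cite[Section~3.2]{Zhu:n}. We give a proof of Blohmann's theorem that uses none of these tools. It replaces the study of the shear map on $G \times G$ by that of translation by one fixed point.

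The idea is already visible when $G$ is a manifold with a smooth monoid structure and unit $u$. The preinverse is then the set $s = \{(a,x) \mid ax = u\}$. If $ax = u$, then $(ya)x = y$ for all $y$, so by the chain rule right translation by $x$ is a submersion at $a$. Hence $s$ is a manifold and $(a,x) \mapsto x$ is a submersion on $s$. If $G$ is a group as a set, this submersion is bijective, and $s$ is the graph of a smooth inverse. We show that this argument still works when maps are replaced by bibundles.

Section~\ref{sec:Review} recalls the definition of principal bibundles and of their composition. Section~\ref{sec:Properties} proves two elementary lemmas, one on products (Lemma~\ref{th:products}) and one on weak inverses (Lemma~\ref{th:weakinverse}).

In Section~\ref{sec:Monoids} we write the preinverse as a fiber of the multiplication bibundle (Lemma~\ref{th:fiber}), show that it is always smooth (Proposition~\ref{th:smooth}), and prove the theorem (Theorem~\ref{th:main}). No result of \cite{Blohmann} is assumed. The proof gives two things beyond the original statement. One is the smoothness of the preinverse of an arbitrary stacky Lie monoid, which is announced in the introduction of \cite{Blohmann} but not proved there. The other is that it suffices for the coarse moduli space to be a group, a criterion we have not found in the literature. We close with the simplicial form of the definition and two examples.

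Several ingredients are borrowed. The description of the preinverse as a fiber product of the multiplication with the unit is Zhu's \cite{Zhu:Lie} \cite{Zhu:n}. The argument for manifolds given above is the classical reason why inversion in a Lie group is automatically smooth; for its extension to Lie categories, which goes back to Ehresmann, see \cite{Grad}. Lemma~\ref{th:products} and part (b) of Lemma~\ref{th:weakinverse} are standard, and versions of them are Propositions~3.18 and~3.23 of \cite{Blohmann}.

\section{Lie groupoids and bibundles}
\label{sec:Review}

All manifolds are finite-dimensional and second countable. We keep the notation of \cite{Blohmann}. A Lie groupoid $G = (G_1 \rightrightarrows G_0)$ has moment maps $l$ and $r$, and $gg'$ is defined when $r(g) = l(g')$. Identity arrows are written $1$, and so is the groupoid with a single arrow.

A $G$-$H$ \textbf{bibundle} is a manifold $M$ with smooth moment maps $l: M \to G_0$ and $r: M \to H_0$ and with commuting smooth actions $g \cdot m$ and $m \cdot h$, defined when $r(g) = l(m)$ and $r(m) = l(h)$. The left action preserves $r$ and the right action preserves $l$. A \textbf{morphism} of bibundles is a smooth map that respects both moment maps and both actions.

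\begin{Definition}
A $G$-$H$ bibundle $M$ is \textbf{right principal} if $l: M \to G_0$ is a surjective submersion and $H$ acts freely and transitively on each of its fibers.
\end{Definition}

We use three foundational facts about right principal bibundles; see \cite{Mrcun} \cite[Section~3]{Lerman} \cite[Section~2]{SchommerPries}.

\begin{itemize}
\item[(B1)] For $l(m) = l(m')$, the unique arrow $\langle m,m' \rangle$ with $m \cdot \langle m,m' \rangle = m'$ depends smoothly on $(m,m')$. (The map $(m,h) \mapsto (m, m \cdot h)$ to $M \times_{G_0} M$ is a bijective immersion, hence a diffeomorphism. Many authors make this part of the definition.)

\item[(B2)] If $M$ is a right principal $G$-$H$ bibundle and $N$ a right principal $H$-$K$ bibundle, then
\[
 M \circ N := (M \times_{H_0} N)/H \,, \qquad [m,n] = [m \cdot h, h^{-1} \cdot n] \,,
\]
is a right principal $G$-$K$ bibundle, and the quotient map is a surjective submersion. Up to isomorphism, composition is associative and has the units $\Id_G := G_1$.

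\item[(B3)] Every morphism $\varphi: M \to M'$ of right principal bibundles is an isomorphism. (Over the domain of a local section $t$ of $l$, its inverse sends $m'$ to $t(x) \cdot \langle \varphi(t(x)), m' \rangle$, where $x = l(m')$.)
\end{itemize}

Note that composition is read from left to right. Lie groupoids and isomorphism classes of right principal bibundles form the \textbf{Hilsum--Skandalis category} $\HS$. We denote a class by any of its representatives and write equations in $\HS$ with the sign $\cong$. A $G$-$H$ bibundle $M$ is a \textbf{weak isomorphism}, or Morita equivalence, if $M \circ N \cong \Id_G$ and $N \circ M \cong \Id_H$ for some bibundle $N$.

\section{Two properties of principal bibundles}
\label{sec:Properties}

\subsection{Products}

Let $\varepsilon_K := K_0$, viewed as a $K$-$1$ bibundle. The projections of $G \times H$ are the bibundles $\pr_G := \Id_G \times \varepsilon_H$ and $\pr_H := \varepsilon_G \times \Id_H$. Given right principal bibundles $X$ from $K$ to $G$ and $Y$ from $K$ to $H$, let $(X,Y) := X \times_{K_0} Y$. With the diagonal action of $K$ this is a right principal $K$-$(G \times H)$ bibundle.

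\begin{Lemma}
\label{th:products}
In $\HS$ the groupoid $1$ is terminal and $G \times H$ is the product of $G$ and $H$. The product of two morphisms is their cartesian product as bibundles.
\end{Lemma}

\begin{proof}
By (B3) it suffices to write down morphisms. For a right principal $K$-$1$ bibundle, $l$ is a morphism to $\varepsilon_K$. The map $[(\xi,\eta),(g,y)] \mapsto \xi \cdot g$ is a morphism $(X,Y) \circ \pr_G \to X$, and likewise for $Y$. For a right principal $K$-$(G \times H)$ bibundle $L$, the map $p \mapsto ([p,1],[p,1])$ is a morphism $L \to (L \circ \pr_G, L \circ \pr_H)$. Finally, regrouping the factors is a morphism $(X,Y) \circ (M \times N) \to (X \circ M, Y \circ N)$.
\end{proof}

\subsection{Weak inverses}

Part (a) of the next lemma is the chain rule argument of the introduction. It needs only a one-sided inverse.

\begin{Lemma}
\label{th:weakinverse}
Let $M$ and $N$ be right principal $G$-$G$ bibundles with $N \circ M \cong \Id_G$.
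\begin{itemize}
\item[(a)] The map $r: M \to G_0$ is a submersion at every $m$ with $l(m) \in r(N)$.
\item[(b)] If also $M \circ N \cong \Id_G$, then the left action on $M$ is free, and it is transitive on the fibers of $r$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) The map $(n,m) \mapsto r(m)$ on $N \times_{G_0} M$ is the composite of the submersions
\[
 N \times_{G_0} M \longrightarrow N \circ M \cong G_1 \stackrel{r}{\longrightarrow} G_0 \,.
\]
By the chain rule, $r: M \to G_0$ is a submersion at every $m$ that occurs in a pair $(n,m)$.

(b) The claim holds for $\Id_G$, hence for $M \circ N$. Given $m \in M$, choose $n \in N$ with $l(n) = r(m)$. If $g \cdot m = m$, then $g \cdot [m,n] = [m,n]$, so $g = 1$. By symmetry the left action on $N$ is free as well. If $r(m') = r(m)$, then $[m',n] = g \cdot [m,n]$ for some $g$. This means that $m' = g \cdot m \cdot h$ and $n = h^{-1} \cdot n$ for some $h$. Thus $h = 1$ and $m' = g \cdot m$.
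\end{proof}

\section{Stacky Lie monoids}
\label{sec:Monoids}

\subsection{Points and translations}

\begin{Definition}
\label{def:group}
A \textbf{stacky Lie monoid} is a Lie groupoid $G$ with a right principal $(G \times G)$-$G$ bibundle $\mu$, a right principal $1$-$G$ bibundle $e$, and isomorphisms
\[
 (\mu \times \Id) \circ \mu \cong (\Id \times \mu) \circ \mu \,, \qquad
 (e \times \Id) \circ \mu \cong \Id \cong (\Id \times e) \circ \mu
\]
satisfying the pentagon and triangle relations. It is a \textbf{stacky Lie group} if there are right principal $G$-$G$ bibundles $i_l$ and $i_r$ with
\[
 (i_l, \Id) \circ \mu \cong \varepsilon_G \circ e \cong (\Id, i_r) \circ \mu \,.
\]
A bibundle that serves as both $i_l$ and $i_r$ is an \textbf{inverse}.
\end{Definition}

This is the description by structure bibundles in \cite[Proposition~4.8]{Blohmann}. We compare it with the simplicial definition in Section~\ref{sec:Kan}. The pentagon and triangle relations will play no role.

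Fix a stacky Lie monoid. By Lemma~\ref{th:products} it is a monoid object in $\HS$. So each set $\Gamma(K) := \Hom_{\HS}(K,G)$ is an ordinary monoid, with product $X * Y := (X,Y) \circ \mu$ and unit $\varepsilon_K \circ e$, and precomposition is a homomorphism:
\begin{equation}
\label{eq:natural}
 F \circ (X * Y) \cong (F \circ X) * (F \circ Y) \,.
\end{equation}
Recall that a monoid in which every element has a left inverse is a group: if $a * x$ and $b * a$ are the unit, then $b = b * a * x = x$.

A point $x \in G_0$ defines the right principal $1$-$G$ bibundle $\hat{x} := l^{-1}(x) \subset G_1$. A right principal $1$-$G$ bibundle $S$ is isomorphic to $\hat{x}$ if and only if it has an element $p$ with $r(p) = x$, an isomorphism being $h \mapsto p \cdot h$. Therefore $\Gamma(1)$ is the coarse moduli space $G_0/G_1$, which we call the \textbf{coarse monoid}. We write $x$ also for the constant element $\varepsilon_K \circ \hat{x}$ of any $\Gamma(K)$. We may assume that $e = \hat{u}$ for some $u \in G_0$, so that $u$ is the unit of every $\Gamma(K)$.

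Let $l = (l_1,l_2): \mu \to G_0 \times G_0$ be the left moment map of $\mu$. For $x \in G_0$, the submanifold
\[
 \mu_x := l_2^{-1}(x) \subset \mu
\]
is a right principal $G$-$G$ bibundle with moment maps $l_1$ and $r$. We think of it as right translation by $x$. Indeed, by (B3) the map $[(g,h),m] \mapsto (g,h) \cdot m$ gives isomorphisms $\Id * x \cong \mu_x$ and $\hat{a} * \hat{x} \cong l^{-1}(a,x)$. The second one shows that
\begin{equation}
\label{eq:points}
 a * x \cong b \quad \Longleftrightarrow \quad
 \text{some $m \in \mu$ has $l(m) = (a,x)$ and $r(m) = b$.}
\end{equation}
The first one and \eqref{eq:natural} give $\mu_a \circ \mu_x \cong \mu_a * x \cong \Id * a * x$. In particular,
\begin{equation}
\label{eq:translations}
 a * x \cong u \quad \Longrightarrow \quad \mu_a \circ \mu_x \cong \Id \,.
\end{equation}

\subsection{The preinverse}

Let $\Cv$ be the manifold $G_1$ as a $1$-$(G \times G)$ bibundle, with moment map $(l,r)$ and action $c \cdot (g_1,g_2) = g_1^{-1} c g_2$. Let $\Ev$ be $G_1$ as a $(G \times G)$-$1$ bibundle, with moment map $(l,r)$ and action $(g_1,g_2) \cdot v = g_1 v g_2^{-1}$.

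\begin{Definition}[\cite{Blohmann}]
The \textbf{preinverse} of a stacky Lie monoid is
\[
 s := \bigl( (\Cv \times \Id \times e) \circ (\Id \times \mu \times \Id) \bigr) \circ (\Id \times \Ev) \,.
\]
\end{Definition}

The compositions are formed as in (B2). Since $\Cv$ and $\Ev$ need not be right principal, the result is not obviously a manifold. We first unwind the definition.

\begin{Lemma}
\label{th:fiber}
The preinverse is the fiber $r^{-1}(u) \subset \mu$, with left moment map $l_2$, right moment map $l_1$, and actions
\[
 g \triangleright \sigma = (1,g) \cdot \sigma \,, \qquad
 \sigma \triangleleft g = (g^{-1},1) \cdot \sigma \,.
\]
\end{Lemma}

\begin{proof}
After the factors $\Id$ are absorbed, an element of $s$ is a quadruple $(c,m,v,h)$ in $\Cv \times \mu \times \Ev \times \hat{u}$ with $r(c) = l_1(m)$, $r(m) = l(v)$, and $r(v) = r(h)$, taken modulo
\[
 (c,m,v,h) \sim \bigl( c g_1,\ (g_1^{-1},1) \cdot m \cdot g_2,\ g_2^{-1} v g_3,\ h g_3 \bigr) \,.
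\]
The left action is by $m \mapsto (1,g) \cdot m$ and the right action by $c \mapsto g^{-1}c$. Each class has exactly one representative of the form $(1,\sigma,1,1)$, and it is given by
\[
 \sigma = (c,1) \cdot m \cdot v h^{-1} \in r^{-1}(u) \,.
\]
This carries the actions to the stated ones. Both $(c,m,v,h) \mapsto \sigma$ and its section $\sigma \mapsto (1,\sigma,1,1)$ are given by smooth formulas, so the smooth structure of $s$ as a quotient is the one it has as a subset of $\mu$.
\end{proof}

From now on $s = r^{-1}(u)$. The next statement holds whether or not the monoid is a group.

\begin{Proposition}
\label{th:smooth}
The preinverse is a submanifold of $\mu$, and its left moment map $l_2: s \to G_0$ is a submersion.
\end{Proposition}

\begin{proof}
Let $\sigma \in s$ and $l(\sigma) = (a,x)$. By \eqref{eq:points} we have $a * x \cong u$, so $\mu_a \circ \mu_x \cong \Id$ by \eqref{eq:translations}. Since $u * a \cong a$, \eqref{eq:points} also gives $a \in r(\mu_a)$. By Lemma~\ref{th:weakinverse}(a), the restriction of $r$ to $\mu_x$ is a submersion at $\sigma$. In other words, $dr$ maps $T_\sigma \mu_x = \ker dl_2$ onto $T_u G_0$. Hence $u$ is a regular value of $r$, and $\ker dr + \ker dl_2 = T_\sigma \mu$. As $dl_2$ is surjective, so is its restriction to $\ker dr = T_\sigma s$.
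\end{proof}

The equivalence of (i) and (ii) below, together with the last sentence, is Blohmann's theorem.

\begin{Theorem}
\label{th:main}
For a stacky Lie monoid $(G,\mu,e)$ the following conditions are equivalent:
\begin{itemize}
\item[(i)] The preinverse $s$ is a weak isomorphism.
\item[(ii)] The monoid is a stacky Lie group.
\item[(iii)] The coarse monoid $G_0/G_1$ is a group.
\end{itemize}
When they hold, $s$ is an inverse.
\end{Theorem}

\begin{proof}
(i) $\Rightarrow$ (iii): If $s \circ N \cong \Id$, then the left moment map of $s$ is surjective. By \eqref{eq:points}, every element of the coarse monoid then has a left inverse.

(ii) $\Rightarrow$ (iii): By \eqref{eq:natural}, $\hat{x} \circ i_l$ is a left inverse of $x$.

(iii) $\Rightarrow$ (i) and (ii): We first show that $s$ is right principal. Given $x \in G_0$, choose $a$ with $a * x \cong u \cong x * a$. The fiber of $s$ over $x$ is $\mu_x \cap r^{-1}(u)$, and it is nonempty by \eqref{eq:points}. By \eqref{eq:translations}, $\mu_x$ and $\mu_a$ are weakly inverse to each other. So Lemma~\ref{th:weakinverse}(b) says that the action $\triangleleft$ is free and transitive on this fiber. Together with Proposition~\ref{th:smooth}, this is right principality.

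Next we show that $s * \Id \cong u$ in $\Gamma(G)$. An element of $s * \Id = (s,\Id) \circ \mu$ is a class $[\sigma,g,m]$ with $l_2(\sigma) = l(g)$ and $l(m) = (l_1(\sigma), r(g))$. The elements $\sigma$ and $(1,g) \cdot m$ of $\mu$ lie in the same fiber of $l$, so we can define
\[
 s * \Id \longrightarrow G_0 \times \hat{u} = \varepsilon_G \circ e \,, \qquad
 [\sigma,g,m] \longmapsto \bigl( l(g),\, \langle \sigma, (1,g) \cdot m \rangle \bigr) \,.
\]
This map is well defined and left equivariant, because the pairing does not change when one arrow of $G \times G$ acts on both arguments. It is clearly right equivariant, and it is smooth by (B1) and (B2). By (B3) it is an isomorphism.

Now \eqref{eq:natural} shows that every $X \in \Gamma(G)$ has the left inverse $X \circ s$. Thus $\Gamma(G)$ is a group, and $s$ is the two-sided inverse of its element $\Id$. This is (ii), with $s$ as an inverse. Both $s \circ s$ and $\Id$ are inverse to the element $s$ of this group. Hence $s \circ s \cong \Id$, which gives (i).
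\end{proof}

\subsection{The simplicial definition}
\label{sec:Kan}

In \cite{Blohmann} stacky Lie groups are first defined by Kan conditions. Although this is not needed for the proof above, we include the standard check that condition (ii) has the same meaning in that language. There, a monoid is a simplicial object $X$ in the weak 2-category of Lie groupoids and right principal bibundles, with $X_0 = 1$, whose inner horn maps $X_n \to X^{\Lambda^n_j}$ are weak isomorphisms. One puts $G = X_1$, and the edges $(j-1,j)$ identify $X_n$ with $G^n$. The monoid is a group if, for $n \geq 2$, the limits over the outer horns also exist and the outer horn maps are weak isomorphisms. (The condition for $n = 1$ asks for a section of $G \to 1$, which is provided by $e$.)

\begin{Proposition}
The outer horn conditions hold if and only if $(G,\mu,e)$ is a stacky Lie group in the sense of Definition~\ref{def:group}.
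\end{Proposition}

\begin{proof}
By \eqref{eq:natural}, Definition~\ref{def:group} says that every $\Gamma(K)$ is a group. Restriction to the edges $(0,j)$ is a morphism $T_n: G^n \to G^n$, which acts on $\Gamma(K)^n$ by
\[
 (a_1,\ldots,a_n) \longmapsto (a_1,\ a_1 * a_2,\ \ldots,\ a_1 * \cdots * a_n) \,.
\]
The horn map of $\Lambda^2_0$ is $T_2$. If it is invertible, then every element of $\Gamma(K)$ has a right inverse, so $\Gamma(K)$ is a group.

Conversely, if every $\Gamma(K)$ is a group, then every $T_n$ is invertible in $\HS$ by the Yoneda lemma. The horn $\Lambda^n_0$ is obtained from the union of the edges $(0,j)$ by adding its simplices through the vertex $0$ in order of dimension. Each step fills a horn $\Lambda^k_0$ with $2 \leq k < n$. By induction on $n$, each step changes the limit by the pull-back of a weak isomorphism. So $X^{\Lambda^n_0}$ exists and is $G^n$, and the horn map is $T_n$. The horns $\Lambda^n_n$ are treated symmetrically.
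\end{proof}

\subsection{Two examples}

\begin{Example}
Let $G$ be the manifold $\bbR$ with its usual multiplication. The preinverse is the hyperbola $ax = 1$. Multiplication is not a submersion at the origin, but it is one along the hyperbola, as Proposition~\ref{th:smooth} predicts. The left moment map is an open embedding that misses the point $0$, so $s$ is smooth but not principal.
\end{Example}

\begin{Example}
The stacky Lie group of the Kronecker foliation \cite[Section~4]{Blohmann} is presented by the groupoid $\bbZ \times S^1 \rightrightarrows S^1$ of the rotation by an angle $\lambda$. Its unit is $u = 0$, and its multiplication bibundle is $\mu = S^1 \times S^1 \times \bbZ$ with
\[
 l(\theta_1,\theta_2,k) = (\theta_1,\theta_2) \,, \qquad
 r(\theta_1,\theta_2,k) = \theta_1 + \theta_2 + \lambda k \,.
\]
The coarse monoid is the abstract group $S^1/\lambda\bbZ$. Theorem~\ref{th:main} therefore applies, although for irrational $\lambda/2\pi$ this quotient carries the trivial topology. The inverse is the fiber $\theta_1 + \theta_2 + \lambda k = 0$. In the coordinates $(\theta,k) = (\theta_2,k)$ it is $S^1 \times \bbZ$, with left moment map $\theta$ and right moment map $-\theta - \lambda k$. This is the bibundle obtained in \cite{Blohmann} from the group inverse of $\bbZ \times S^1$.
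\end{Example}

\end{document}
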